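\documentclass[11pt, leqno]{amsart}
\usepackage{geometry, amsmath, amssymb, amsthm, hyperref}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\OB}{\mathrm{OB}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\title{Fillings of circle-invariant contact manifolds as $h$-cobordisms}
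\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare a symplectically aspherical filling of a contact manifold carrying a free circle action with the two halves into which the action divides its boundary. As a consequence, if a Bourgeois contact manifold with simply connected pages of dimension at least six has such a filling, then its monodromy is smoothly isotopic to the identity and the filling is smoothly standard.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with symplectic fillings of contact manifolds with circle symmetry. Let $(Y,\xi)$ be a closed connected cooriented contact manifold of dimension $2n-1\geq 5$, with a free $S^1$-action which preserves $\xi$ and is generated by $\p_\theta$. For an invariant contact form $\beta$ put $f=\beta(\p_\theta)$ and
$$
Y_+=\{f\geq 0\},\qquad Y_-=\{f\leq 0\},\qquad P=\{f=0\}.
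$$
These sets do not depend on $\beta$. We call $Y_\pm$ the \textit{halves} of $Y$ and $P$ the \textit{dividing hypersurface}. A strong filling $(W,\omega)$ of $Y$ is \textit{symplectically aspherical} if $\omega$ vanishes on $\pi_2(W)$. All Liouville fillings, and hence all Stein fillings, are of this kind.

If $P$ is empty, then $Y$ is a Boothby--Wang bundle. Collapsing the orbits in the boundary of a filling then gives a closed manifold which contains $Y/S^1$ as a symplectic hypersurface. Kwon and Oba \cite{KO} used this, together with an idea of Hind \cite{Hi}, to obstruct Stein fillings over rational ruled surfaces. They consider holomorphic spheres which meet two disjoint submanifolds of the hypersurface at $0$ and $\infty$, and show that the evaluation map has degree one. Sliding loops along the rays of these spheres, they identify the fundamental group of the filling with that of a circle bundle in its boundary.

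Here we apply this idea when $P$ is non-empty. The basic example is the boundary of $X\times D^*S^1$ for a Liouville domain $X$. Its halves are two copies of $X\times S^1$, and the filling is a product cobordism between them. Our first result says that other fillings behave in the same way.

\begin{theorem}\label{thm: cobordism}
Let $W$ be a symplectically aspherical filling of $(Y,\xi)$. Suppose that $P$ is non-empty and connected, and that the orbits have infinite order in $\pi_1(W)$.
\begin{enumerate}
\item\label{item: acyclic} We have $H_*(W,Y_\pm;\LL)=0$ for every local system $\LL$ on $W$. In particular, both homomorphisms $\pi_1(Y_\pm)\to\pi_1(W)$ are surjective and have perfect kernels.
\item\label{item: product} If these homomorphisms are injective, then both inclusions $Y_\pm\hookrightarrow W$ are homotopy equivalences. If in addition the Whitehead group $\Wh(\pi_1(W))$ vanishes, then $W$ is diffeomorphic to $Y_+\times[0,1]$, and the identity of $P$ extends to a diffeomorphism $Y_+\to Y_-$.
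\end{enumerate}
\end{theorem}

In the proof we collapse the orbits in both halves, which produces two disjoint symplectic hypersurfaces. The rays of the holomorphic spheres joining them form a product cobordism, and this maps onto $W$ with degree one. Degree arguments of this type go back to Eliashberg, Floer and McDuff \cite{Mc}. They were combined with covering spaces and the $s$-cobordism theorem in \cite{BGZ}, \cite{GKZ} and \cite{BGM}.

Our main application concerns Bourgeois contact manifolds. Let $V$ be a Liouville domain and $\phi$ a symplectomorphism of $V$ which is the identity near $\p V$. Bourgeois \cite{Bo} defined a $T^2$-invariant contact structure on the product of the open book $\OB(V,\phi)$ with $T^2$; we write $\BO(V,\phi)$ for the resulting contact manifold. It is always tight \cite{AZ}, and $\BO(V,\id)$ bounds the Liouville domain $V\times D^*T^2$ \cite{LMN}. Bowden, Gironella and Moreno \cite{BGM} raised the question whether fillability of $\BO(V,\phi)$ forces $\phi$ to be smoothly trivial and the filling to be smoothly standard (see Question \ref{q: BGM}). We answer both parts for symplectically aspherical fillings and simply connected pages of high dimension.

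\begin{theorem}\label{thm: main}
Let $V$ be a simply connected Liouville domain with $\dim V\geq 6$, and suppose that $\BO(V,\phi)$ has a symplectically aspherical filling $W$.
\begin{enumerate}
\item The monodromy $\phi$ is smoothly isotopic to the identity relative to $\p V$.
\item The filling $W$ is diffeomorphic to $V\times D^*T^2$.
\end{enumerate}
\end{theorem}

This is deduced from the following statement, which allows other fundamental groups and four-dimensional pages.

\begin{theorem}\label{thm: general}
Let $V$ be a Liouville domain with $\dim V\geq 4$ and fundamental group $\pi$, and let $W$ be a symplectically aspherical filling of $\BO(V,\phi)$. Suppose either that $\pi$ has no non-trivial perfect normal subgroup, or that $V$ and $W$ are Stein.
\begin{enumerate}
\item\label{item: homotopy} The map $\phi$ is homotopic to the identity relative to $\p V$, and $W$ is homotopy equivalent to $V\times T^2$.
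\item\label{item: pseudo} If $\Wh(\pi\times\Z^2)=0$, then $\phi$ is smoothly pseudo-isotopic to the identity relative to $\p V$, and $W$ is diffeomorphic to $V\times D^*T^2$.
\end{enumerate}
\end{theorem}

The closest earlier work is \cite{BGM}. It is proved there that $V$ and $T^2$ inject into the rational homology of every strong filling, so that $\phi$ acts trivially on $H_*(V;\mathbb{Q})$. For a symplectically aspherical filling, $V\times T^2\hookrightarrow W$ is shown to be an integral homology isomorphism \cite[Theorems C and D]{BGM}. When $Y\to Y/S^1$ is trivial, our cap and our spheres are essentially the ones used in that paper, where the cap is taken from \cite{MNW}. Further obstructions to fillings of these manifolds appear in \cite{BGMZ} and \cite{Zh}. The new point here is to regard $W$ itself as a cobordism between the two halves relative to $P$. This keeps track of how the halves are glued, and for a Bourgeois manifold the gluing map is the monodromy. The resulting obstruction therefore detects mapping classes which are invisible in homology; see Example \ref{ex: twist}.

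We stress that Theorem \ref{thm: main} does not cover strong fillings which are not symplectically aspherical, and that it makes no claim about the symplectic isotopy class of $\phi$.

The plan of the paper is the following. Section \ref{section: filling} contains the proof of Theorem \ref{thm: cobordism}: we give a normal form near $P$ in Section \ref{section: normal}, cap the filling in Section \ref{section: cap}, and study holomorphic spheres in Section \ref{section: spheres}. Section \ref{section: applications} contains the applications. We describe the halves of a Bourgeois manifold in Section \ref{section: BO} and prove Theorems \ref{thm: main} and \ref{thm: general} in Section \ref{section: monodromy}. Unit cotangent bundles are treated in Section \ref{section: cotangent}. We return to the question of Bowden, Gironella and Moreno in Section \ref{section: question}.

\begin{convention}
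Fillings and Liouville domains are connected. Corners are rounded without further mention, and $S^1=\R/2\pi\Z$.
\end{convention}

\section{Filling problem for contact circle actions}\label{section: filling}

Throughout this section $(Y,\xi)$ and $(W,\omega)$ satisfy the assumptions of Theorem \ref{thm: cobordism}.

\subsection{The dividing hypersurface}\label{section: normal}

Set $N=P/S^1$. We use the same symbol for a form on $N$ and for its pull-back. The next lemma is standard (cf.\ \cite{DG}).

\begin{lemma}\label{lem: normal}
The set $P$ is a smooth hypersurface. For a suitable invariant contact form $\beta$ and some $\epsilon>0$, the set $\{|f|<\epsilon\}$ is equivariantly diffeomorphic to $P\times(-\epsilon,\epsilon)$ in such a way that
\begin{equation}\label{eqn: normal}
\beta=\alpha+tA .
\end{equation}
Here $t=f$ is the second coordinate, $\alpha$ is a contact form on $N$, and $A$ is a connection form on $P\to N$.
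\end{lemma}

\begin{proof}
Start with any invariant $\beta$. Cartan's formula gives $df=-i_{\p_\theta}d\beta$. Along $P$ the vector $\p_\theta$ is a non-zero element of $\xi$, so $df|_\xi\neq0$ there. Thus $P$ is a regular level of $f$, and near $P$ there is an invariant vector field tangent to $\xi$ on which $df$ equals $1$. Its flow gives a neighborhood $P\times(-\epsilon,\epsilon)$ with $f=t$ and $\beta(\p_t)=0$.

The form $\beta|_P$ is invariant and annihilates $\p_\theta$, so it descends to a form $\alpha$ on $N$. Hence $\beta=\alpha+tA_t$ for a smooth family of connection forms $A_t$ on $P$. Put $A=A_0$. Along $P$ the contact condition reads $\alpha\wedge(d\alpha)^{n-2}\wedge dt\wedge A\neq0$, so $\alpha$ is a contact form.

The forms $\alpha+t((1-\sigma)A_t+\sigma A)$, $\sigma\in[0,1]$, have the same $1$-jet along $P$ and are therefore contact near $P$. The vector field in Gray's stability argument for this family is invariant and vanishes on $P$. After changing the identification by its flow, $\beta$ is a positive invariant multiple of $\alpha+tA$ near $P$. It remains to divide $\beta$ by a positive invariant function and to shrink $\epsilon$.
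\end{proof}

\subsection{Capping of fillings}\label{section: cap}

Multiplying $\beta$ by a positive constant preserves the shape of (\ref{eqn: normal}). After adding a collar to $W$ and rescaling $\beta$ and $\omega$, we may thus assume that $|f|<1$ and that the completion of $W$ is
$$
\widehat W=W\cup([1,\infty)\times Y),\qquad \omega=d(r\beta)\ \text{ on }[1,\infty)\times Y .
$$
Sets such as $\{r\leq R\}$ are understood to contain $W$. The circle acts on $[1,\infty)\times Y$ with moment map $\mu=rf$. Put
$$
W'=W\cup\{|\mu|\leq1\},\qquad S_\pm=\mu^{-1}(\pm1).
$$
Then $W'$ is a non-compact manifold with boundary $S_+\sqcup S_-$. Let $(Z,\Omega)$ be its symplectic cut \cite{Le}, in which each orbit in $S_\pm$ is collapsed to a point. It contains the disjoint, properly embedded symplectic hypersurfaces $\Sigma_\pm=S_\pm/S^1$, and their complement is the interior of $W'$.

A neighborhood of $\Sigma_\pm$ is a disk bundle in $S_\pm\times_{S^1}\C$. In an equivariant collar of $S_\pm$ the collapsing map $W'\to Z$ is given by
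\begin{equation}\label{eqn: blowup}
(x,\mu)\longmapsto \bigl[x,\sqrt{2(1\mp\mu)}\bigr].
\end{equation}
So, topologically, $W'$ is obtained from $Z$ by replacing each point of $\Sigma_\pm$ with its circle of normal directions.

Let $R>\max\{1,1/\epsilon\}$. On $W'\cap\{r\geq R\}$ we have $|f|<\epsilon$. By Lemma \ref{lem: normal} this region is $[R,\infty)\times P\times[-1,1]$, with $\mu$ as the last coordinate and with symplectic form
\begin{equation}\label{eqn: end}
d(r\alpha+\mu A)=d(r\alpha)+\mu\,dA+d\mu\wedge A .
\end{equation}
The corresponding region of $Z$ is therefore a sphere bundle
$$
p\colon [R,\infty)\times(P\times_{S^1}S^2)\to[R,\infty)\times N,
$$
and $\Sigma_\pm$ meet it in the two sections given by the poles. Since $N$ is connected, all fibers represent one class $F\in H_2(Z;\Z)$. They have trivial normal bundle, so
\begin{equation}\label{eqn: F}
c_1(TZ)(F)=2,\qquad F\cdot\Sigma_+=F\cdot\Sigma_-=1 .
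\end{equation}

Finally, let $Z_0=Z\cap\{r\leq R+1\}$ and $W_0=W'\cap\{r\leq R+1\}$. Both are compact. The boundary of $W_0$ consists of the three faces
$$
B_\pm=S_\pm\cap W_0,\qquad C=W'\cap\{r=R+1\}.
$$
It is the graph of the function $\min\{R+1,1/|f|\}$ on $Y$. Stretching a collar thus gives a homeomorphism
\begin{equation}\label{eqn: homeo}
(W;\{f\geq\delta\},\{f\leq-\delta\})\cong(W_0;B_+,B_-),\qquad \delta=1/(R+1).
\end{equation}

\subsection{Fillings as cobordisms}\label{section: spheres}

\subsubsection{Almost complex structures}

Let $J_N$ be a cylindrical almost complex structure on $(0,\infty)\times N$ adapted to $\alpha$, so that $dr\circ J_N=-r\alpha$. The connection $A$ defines a horizontal distribution on the bundle $p$, which by (\ref{eqn: end}) is $\Omega$-orthogonal to the fibers. On $\{r\geq R\}$ let $J_0$ be the sum of the horizontal lift of $J_N$ and a rotation-invariant compatible complex structure on $S^2$. Then $p$ is holomorphic, and the two polar sections are complex submanifolds.

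For a horizontal vector $v$ we have
$$
\Omega(v,J_0v)=r|v|^2+\mu\,dA(v,J_Nv),
$$
where $|\cdot|$ is the cylindrical metric determined by $\alpha$ and $J_N$. The last term is bounded by a constant multiple of $|v|^2$, independently of $r$. We fix $R$ so large that $\Omega$ tames $J_0$. We then extend $J_0$ to a tame almost complex structure on $Z$ which preserves $T\Sigma_\pm$.

Let $U=Z\setminus(\{r\geq R\}\cup\Sigma_+\cup\Sigma_-)$, an open set with compact closure. Among the tame almost complex structures which agree with $J_0$ outside $U$, we fix a generic one, $J$. Every simple $J$-holomorphic sphere which meets $U$ is then Fredholm regular; see \cite[Sections 3.1 and 3.2]{MS}.

\subsubsection{Proof of Theorem \ref{thm: cobordism}}

The theorem rests on the following lemma.

\begin{lemma}\label{lem: key}
There are a compact oriented $(2n-1)$-manifold $\M$ and a continuous map
$\ev\colon\M\times[0,\infty]\to W_0$ such that
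$$
\ev(\M\times\{0\})\subset B_+,\qquad \ev(\M\times\{\infty\})\subset B_-,\qquad \ev(\p\M\times[0,\infty])\subset C,
$$
and such that $\ev$ has degree $\pm1$ relative to the boundaries.
\end{lemma}

To prove it we first need to know which holomorphic spheres can occur.

\begin{lemma}\label{lem: spheres}
Let $v\colon\CP^1\to Z$ be a non-constant $J$-holomorphic sphere.
\begin{enumerate}
\item\label{item: fiber} If the image of $v$ meets $\{r>R\}$ or lies in $\{r\geq R\}$, then $v$ covers a fiber of $p$.
\item\label{item: two} The image of $v$ does not lie in $\Sigma_+\cup\Sigma_-$, and $[v]\cdot\Sigma_++[v]\cdot\Sigma_-\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $-d(dr\circ J_N)=d(r\alpha)$, so $r$ is strictly plurisubharmonic for $J_N$. Hence $r\circ v$ is subharmonic on the open set where it exceeds $R$. If this set is non-empty, the maximum principle shows that $r\circ v$ is constant on $\CP^1$. In both cases of (\ref{item: fiber}), therefore, $p\circ v$ is a holomorphic sphere in an exact symplectic manifold, and so it is constant.

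For (\ref{item: two}), suppose first that $v$ lies in $\Sigma_\pm$. Let $k$ be the Euler number of the pull-back of the circle bundle $S_\pm\to\Sigma_\pm$ by $v$. The $k$-th iterate of an orbit is null-homotopic in $S_\pm\subset\widehat W$, so $k=0$ by our assumption on the orbits. Thus $v$ lifts to $S_\pm$, where $\Omega$ pulls back to an exact form. Then $v$ has zero area, which is impossible.

Positivity of intersections \cite[Proposition 7.1]{CM} now applies. The set $v^{-1}(\Sigma_+\cup\Sigma_-)$ is finite, and each of its points contributes at least $1$ to the intersection number, with equality exactly when the intersection is transverse. If the total were $0$, then $v$ would be a sphere of positive area in $\widehat W$, contrary to asphericity. If it were $1$, then removing a small disk around the intersection point would give a null-homotopy in $\widehat W$ of a meridian of $\Sigma_+$ or $\Sigma_-$. By (\ref{eqn: blowup}) a meridian is freely homotopic to an orbit or to its inverse, so this is impossible as well.
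\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: key}]
The proof has four steps.

\textbf{Step 1.} We define the moduli space $\M$.

By (\ref{eqn: F}) and Lemma \ref{lem: spheres} (\ref{item: two}), the class $F$ is not a sum of two or more classes of non-constant $J$-holomorphic spheres. In particular every $J$-holomorphic sphere $u$ in the class $F$ is simple. It meets each of $\Sigma_\pm$ in exactly one point, and does so transversely.

If $u$ meets $U$, it is regular by the choice of $J$. Otherwise all but two points of $\CP^1$ are mapped to the closed set $\{r\geq R\}$, so $u$ parametrizes a fiber of $p$. Since $p$ is holomorphic, the linearized operator at $u$ is then an extension of the standard $\bar\p$-operator on a trivial bundle by that on $T\CP^1$. Both are surjective, so $u$ is again regular.

The parametrized spheres in the class $F$ thus form an oriented manifold of dimension $2n+4$. The conditions
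\begin{equation}\label{eqn: constraint}
u(0)\in\Sigma_+,\qquad u(\infty)\in\Sigma_-
\end{equation}
are cut out transversely, because $u$ is transverse to $\Sigma_\pm$ and can be reparametrized. They define an oriented $2n$-manifold, on which $\C^*$ acts by reparametrization. Fix a metric on the normal bundle of $\Sigma_+$, and let $\nu(u)>0$ be the length of the normal component of $\frac{d}{ds}u(s)|_{s=0}$, where $s\in\R\subset\C$. Replacing $u(z)$ by $u(cz)$ with $c>0$ multiplies $\nu$ by $c$, so $1$ is a regular value of $\nu$. We set
$$
\M=\{u\colon\CP^1\to Z_0\mid u\text{ is $J$-holomorphic},\ [u]=F,\ u\text{ satisfies (\ref{eqn: constraint})},\ \nu(u)=1\}.
$$
By Lemma \ref{lem: spheres} (\ref{item: fiber}), the spheres which meet $\{r>R\}$ are exactly the parametrized fibers there. Hence $\M$ is an oriented $(2n-1)$-manifold whose boundary consists of the fibers over $\{R+1\}\times N$. It need not be connected.

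\textbf{Step 2.} We show that $\M$ is compact.

Let $u_k$ be a sequence in $\M$. All its members lie in the compact set $Z_0$, and $F$ admits no decomposition. By Gromov compactness, a subsequence converges in $C^\infty$ after reparametrization. The unique transverse intersection points with $\Sigma_\pm$ converge too, so we can arrange that the reparametrized maps $u_k'$ and their limit satisfy (\ref{eqn: constraint}). Then $u_k(z)=u_k'(c_kz)$ for some $c_k\in\C^*$. Since $\nu(u_k)=1$ and the limit of the $u_k'$ is transverse to $\Sigma_+$, the numbers $c_k$ stay in a compact subset of $\C^*$. A further subsequence of $u_k$ therefore converges in $\M$.

\textbf{Step 3.} We define the map $\ev$.

For $u\in\M$ and $0<s<\infty$, the point $u(s)$ lies in
$$
Z_0\setminus(\Sigma_+\cup\Sigma_-)=W_0\setminus(B_+\cup B_-),
$$
and we put $\ev(u,s)=u(s)$. In a local trivialization of the disk bundle around $\Sigma_+$, the fiber coordinate of $u(s)$ has the form $s\,g(u,s)$, where $g$ is continuous and $g(u,0)\neq0$. Its argument thus extends continuously to $s=0$. By (\ref{eqn: blowup}), the map $\ev$ extends continuously to $\M\times\{0\}$, with values in $B_+$. The same argument in the coordinate $1/s$ extends it to $\M\times\{\infty\}$, with values in $B_-$. The description of $\p\M$ in Step 1 gives $\ev(\p\M\times[0,\infty])\subset C$.

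\textbf{Step 4.} We compute the degree.

Consider the open set $O=\{R<r<R+1,\ |\mu|<1\}$ in the interior of $W_0$. A sphere in $\M$ through a point $x\in O$ parametrizes the fiber of $p$ through $x$. If $u_0$ is one parametrization of this fiber satisfying (\ref{eqn: constraint}), then the others are $u_0(cz)$ with $c\in\C^*$. The condition $\nu=1$ selects exactly one $c$ on each ray from the origin. As $c$ runs through these values and $s$ through $(0,\infty)$, the product $cs$ takes each value in $\C^*$ exactly once. Hence $\ev\colon\ev^{-1}(O)\to O$ is a continuous bijection of $2n$-manifolds, and so a homeomorphism. Since $W_0$ is connected, the degree is $\pm1$.
\end{proof}

We shall use the $s$-cobordism theorem in its relative form (see \cite[Section 10]{Mi} and \cite{Wa}). Let $E$ be a compact connected smooth cobordism of dimension at least $6$ between manifolds with boundary $E_0$ and $E_1$, and let the remaining part of $\p E$ be identified with $\p E_0\times[0,1]$. Suppose that $E_0\hookrightarrow E$ and $E_1\hookrightarrow E$ are homotopy equivalences and that $\Wh(\pi_1(E))=0$. Then this identification extends to a diffeomorphism $E\cong E_0\times[0,1]$ which is the identity on $E_0$.

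\begin{proof}[Proof of Theorem \ref{thm: cobordism}]
We prove (\ref{item: acyclic}) for $Y_+$; the argument for $Y_-$ is symmetric. Since $Y_+$ deformation retracts onto $\{f\geq\delta\}$, it suffices by (\ref{eqn: homeo}) to show that $H_*(W_0,B_+;\LL)=0$. Write $I=[0,\infty]$. By Lefschetz duality with local coefficients \cite[Chapter 2]{Wa}, every element of $H_j(W_0,B_+;\LL)$ has the form $c\frown[W_0]$ with
$$
c\in H^{2n-j}(W_0,B_-\cup C;\LL).
$$
By Lemma \ref{lem: key}, the class $\ev^*c$ lies in
$$
H^{2n-j}\bigl(\M\times I,\ (\M\times\{\infty\})\cup(\p\M\times I);\ \ev^*\LL\bigr).
$$
This group vanishes, because both spaces of the pair deformation retract onto $\M\times\{\infty\}$. Naturality of the cap product gives
$$
c\frown[W_0]=\pm\, c\frown\ev_*[\M\times I]=\pm\,\ev_*\bigl(\ev^*c\frown[\M\times I]\bigr)=0 .
$$

Now take $\LL=\Z[\pi_1(W)]$. Let $\widetilde W$ be the universal cover and $\widetilde Y_+\subset\widetilde W$ the full preimage of $Y_+$. We have shown that $\widetilde Y_+\hookrightarrow\widetilde W$ is an isomorphism in integral homology. In degree $0$ this says that $\widetilde Y_+$ is connected, so $\pi_1(Y_+)\to\pi_1(W)$ is surjective with kernel $\pi_1(\widetilde Y_+)$. In degree $1$ it says that this kernel is perfect.

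We turn to (\ref{item: product}). If the kernels are trivial, then $\widetilde Y_\pm$ are simply connected, and Whitehead's theorem shows that $Y_\pm\hookrightarrow W$ are homotopy equivalences. Regard $W$ as a cobordism between $\{f\geq\delta\}$ and $\{f\leq-\delta\}$, with remaining boundary $P\times[-\delta,\delta]$. Its dimension is $2n\geq6$. If $\Wh(\pi_1(W))=0$, the $s$-cobordism theorem makes it a product. In particular there is a diffeomorphism $\{f\geq\delta\}\to\{f\leq-\delta\}$ which sends $(x,\delta)$ to $(x,-\delta)$ for all $x\in P$. Identifying these two manifolds with $Y_\pm$ by stretching collars, we obtain both assertions.
\end{proof}

\begin{remark}
Neither assumption on $W$ can be omitted from Theorem \ref{thm: cobordism}. Blowing up a point of $W$ destroys asphericity and also the conclusion. If $S^1$ acts on $\C^n$ with weights $+1$ and $-1$, both of which occur, then $P\subset S^{2n-1}$ is connected and the halves are homotopy equivalent to spheres. The ball is a Stein filling in which the orbits are contractible, and the conclusion fails for it.
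\end{remark}

\section{Fillability of Bourgeois manifolds and unit cotangent bundles}\label{section: applications}

\subsection{Bourgeois manifolds}\label{section: BW}

The manifold $M=\OB(V,\phi)$ is the union of the mapping torus of $\phi$ and $\p V\times D^2$. Let $\Phi=(\Phi_1,\Phi_2)\colon M\to\R^2$ be a defining map of the open book: it vanishes exactly on the binding, agrees with the $D^2$-coordinate near the binding, and $\Phi/|\Phi|$ is the fibration by pages. For a contact form $\alpha_M$ adapted to $\Phi$, the form
$$
\beta=\alpha_M+\Phi_1\,dq_1-\Phi_2\,dq_2
$$
is a contact form on $Y=M\times T^2$ \cite{Bo}, and it defines $\BO(V,\phi)$. We let $S^1$ act by translation in $q_2$. Then $f=-\Phi_2$, and the halves are
$$
Y_\pm=M_\pm\times T^2,\qquad M_\pm=\{\mp\Phi_2\geq0\}.
$$

Let $H=V\times[0,1]$. Let $\psi$ be the diffeomorphism of $\p H$ which equals $\phi$ on $V\times\{1\}$ and the identity elsewhere.

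\begin{lemma}\label{lem: halves}
The manifolds $M_\pm$ have the following properties.
\begin{enumerate}
\item\label{item: gluing} Both are diffeomorphic to $H$, in such a way that $M=H\cup_\psi H$. The dividing hypersurface $P=\p H\times T^2$ is connected.
\item\label{item: stein} If $V$ is Stein and $\dim V\geq4$, then $\pi_1(M_\pm)\to\pi_1(M)$ are isomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of $M_\pm$ is the union of the pages over a closed half circle. It is obtained from $V\times[0,1]$ by attaching the product of $\p V$ and a half disk along $\p V\times[0,1]$, so it is a model of $H$ with rounded corners. The mapping torus can be trivialized over the two half circles so that the trivializations agree over one end point and differ by $\phi$ over the other. This gives $M=H\cup_\psi H$. The manifold $\p H$ is connected because $V$ is connected and $\p V\neq\emptyset$.

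If $V$ is Stein of dimension at least $4$, then $\p V$ is connected and $\pi_1(\p V)\to\pi_1(V)$ is surjective. Hence $\pi_1(\p H)$ is generated by loops in $\p V\times[0,1]$, which $\psi$ fixes. The two surjections $\pi_1(\p H)\to\pi_1(H)$ in van Kampen's theorem therefore coincide, and (\ref{item: stein}) follows.
\end{proof}

The assumption on the orbits is supplied by the following result.

\begin{theorem}[{Bowden--Gironella--Moreno \cite[Theorem C]{BGM}}]\label{thm: BGM}
For every strong filling $W$ of $\BO(V,\phi)$, the inclusion $\{\mathrm{pt}\}\times T^2\hookrightarrow W$ is injective in rational homology.
\end{theorem}

\subsection{Triviality of the monodromy}\label{section: monodromy}

\begin{proof}[Proof of Theorem \ref{thm: general} (\ref{item: homotopy})]
By Lemma \ref{lem: halves} (\ref{item: gluing}) and Theorem \ref{thm: BGM}, the assumptions of Theorem \ref{thm: cobordism} hold. So the kernels $K_\pm$ of
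$$
\pi_1(Y_\pm)\cong\pi\times\Z^2\longrightarrow\pi_1(W)
$$
are perfect. A perfect subgroup of $\pi\times\Z^2$ projects trivially to $\Z^2$, so $K_\pm$ are perfect normal subgroups of $\pi$. Under the first hypothesis they are trivial. Under the second, $W$ is obtained from a collar of $Y$ by attaching handles of index at least $n\geq3$, so $\pi_1(Y)\to\pi_1(W)$ is an isomorphism. Then $K_\pm$ are trivial by Lemma \ref{lem: halves} (\ref{item: stein}).

In either case $Y_\pm\hookrightarrow W$ are homotopy equivalences by Theorem \ref{thm: cobordism} (\ref{item: product}). In particular $W\simeq V\times T^2$, and $W$ retracts onto each half. Restricting the retraction onto one half to the other half, and discarding the factor $T^2$, we obtain maps $M_\mp\to M_\pm$ which are the identity on the common boundary. By Lemma \ref{lem: halves} (\ref{item: gluing}), one of them is a map $H\to H$ extending $\psi$. Its composition with the projection $H\to V$ is a homotopy from $\id$ to $\phi$ relative to $\p V$.
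\end{proof}

For the smooth statement we have to cancel the factor $T^2$. We do this one circle at a time, by a classical argument with infinite cyclic covers.

\begin{lemma}\label{lem: cancel}
Let $H_+$ and $H_-$ be compact connected manifolds of dimension at least $5$ with a common connected boundary $\Gamma$. Suppose that $\pi_1(\Gamma)\to\pi_1(H_+)$ is surjective and that $\Wh(\pi_1(H_+))=0$. If the identity of $\Gamma\times S^1$ extends to a diffeomorphism $G\colon H_+\times S^1\to H_-\times S^1$, then the identity of $\Gamma$ extends to a diffeomorphism $H_+\to H_-$.
\end{lemma}

\begin{proof}
The group $\pi_1(\Gamma\times S^1)$ surjects onto $\pi_1(H_+\times S^1)$, so $G_*$ commutes with the projections to $\pi_1(S^1)$. Hence $G$ lifts to a diffeomorphism $\widetilde G\colon H_+\times\R\to H_-\times\R$ which commutes with the deck translations and is the identity on $\Gamma\times\R$. It changes the $\R$-coordinate by a bounded amount. Choose $T>0$ with $\widetilde G(H_+\times[0,\infty))\subset H_-\times(-T,\infty)$, and set
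$$
E=(H_-\times[-T,\infty))\cap\widetilde G(H_+\times(-\infty,0]).
$$
This is a compact cobordism between $E_0=H_-\times\{-T\}$ and $E_1=\widetilde G(H_+\times\{0\})$, with remaining boundary $\Gamma\times[-T,0]$. The space
$$
H_-\times[-T,\infty)=E\cup\widetilde G(H_+\times[0,\infty))
$$
deformation retracts onto both $E_0$ and $E$, so $E_0\hookrightarrow E$ is a homotopy equivalence. Likewise
$$
\widetilde G(H_+\times(-\infty,0])=(H_-\times(-\infty,-T])\cup E
$$
deformation retracts onto both $E_1$ and $E$, so $E_1\hookrightarrow E$ is a homotopy equivalence. As $\dim E\geq6$ and $\pi_1(E)\cong\pi_1(H_+)$, the $s$-cobordism theorem gives a diffeomorphism $E_1\to E_0$ which sends $(x,0)$ to $(x,-T)$ for $x\in\Gamma$. Its composition with $\widetilde G|_{H_+\times\{0\}}$ is the required map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: general} (\ref{item: pseudo})]
We have seen that $\pi_1(Y_\pm)\to\pi_1(W)$ are isomorphisms, so $\Wh(\pi_1(W))=0$. By Theorem \ref{thm: cobordism} (\ref{item: product}),
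$$
W\cong H\times T^2\times[0,1]\cong V\times D^*T^2,
$$
and there is a diffeomorphism $M_+\times T^2\to M_-\times T^2$ which is the identity on the boundary.

The groups $\pi\times\Z$ and $\pi$ are retracts of $\pi\times\Z^2$, so their Whitehead groups vanish as well. Moreover $\pi_1(\p H)\to\pi_1(H)$ is surjective and $\dim H\geq5$. We can therefore apply Lemma \ref{lem: cancel}, first to $M_\pm\times S^1$ and then to $M_\pm$. This yields a diffeomorphism $M_+\to M_-$ which is the identity on the boundary. By Lemma \ref{lem: halves} (\ref{item: gluing}), $\psi$ extends to a diffeomorphism of $H$.

By uniqueness of collars we may take this extension to be a product on a collar of $\p H$. It is then the identity near $(V\times\{0\})\cup(\p V\times[0,1])$, and in particular near the corners, while it equals $\phi$ on $V\times\{1\}$. This is a pseudo-isotopy from $\id$ to $\phi$ relative to $\p V$.
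\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Here $\pi$ is trivial, and $\Wh(\Z^2)=0$ by \cite{BHS}. Theorem \ref{thm: general} (\ref{item: pseudo}) gives the diffeomorphism type of $W$ and a pseudo-isotopy from $\id$ to $\phi$. On a compact simply connected manifold of dimension at least $6$, pseudo-isotopy relative to the boundary implies isotopy relative to the boundary. This is Cerf's theorem \cite{Ce}; see \cite{HW} for manifolds with boundary.
\end{proof}

\subsection{Unit cotangent bundles}\label{section: cotangent}

The uniqueness theorems of \cite{BGM} and \cite{GKZ} for fillings of unit cotangent bundles concern base manifolds with a factor $T^2$. For Stein fillings one circle suffices, and it does not have to split off.

\begin{corollary}\label{cor: cotangent}
Let $Q$ be a closed connected manifold of dimension $n\geq3$ with a free circle action whose orbits have infinite order in $\pi_1(Q)$. Then every Stein filling of the unit cotangent bundle $S^*Q$ is homotopy equivalent to $Q$. If $\Wh(\pi_1(Q))=0$, then it is diffeomorphic to $D^*Q$.
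\end{corollary}

\begin{proof}
Choose an invariant metric on $Q$. The action lifts to a free action on $Y=S^*Q$ which preserves the canonical contact form, and $f$ is the evaluation of a covector on $\p_\theta$. So $Y_\pm$ are hemisphere bundles over $Q$, and $P$ is an $S^{n-2}$-bundle, which is connected. For a Stein filling $W$, the maps
$$
\pi_1(Y_\pm)\to\pi_1(Y)\to\pi_1(W)\quad\text{and}\quad\pi_1(Y)\to\pi_1(Q)
$$
are isomorphisms because $n\geq3$. Hence Theorem \ref{thm: cobordism} (\ref{item: product}) applies, and $W\simeq Y_+\simeq Q$. If the Whitehead group vanishes, it shows that $W$ and $D^*Q$ are both diffeomorphic to $Y_+\times[0,1]$.
\end{proof}

For example, the diffeomorphism statement holds for $Q=Q_0\times S^1$ with any closed simply connected $Q_0$ of dimension at least $2$. It also holds for every nilmanifold of dimension at least $3$: the center provides the circle action, and the Whitehead group vanishes by \cite{FH}.

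\subsection{The question of Bowden, Gironella and Moreno}\label{section: question}

The following is raised in the discussion after Theorem D of \cite{BGM}.

\begin{question}\label{q: BGM}
Suppose that $\BO(V,\phi)$ is strongly fillable. Is $\phi$ smoothly trivial, and is the filling smoothly the standard one?
\end{question}

The second part needs an assumption which excludes blow-ups, and symplectic asphericity is the customary one. Under this assumption, Theorem \ref{thm: main} answers both parts affirmatively for all simply connected pages of dimension at least $6$. It also has the following consequence.

\begin{proposition}\label{prop: nontrivial}
Let $V$ be a simply connected Liouville domain with $\dim V\geq6$, and suppose that $\phi$ is not smoothly isotopic to the identity relative to $\p V$. Then $\BO(V,\phi)$ is not Liouville fillable, and it is not contactomorphic to $\BO(V',\id)$ for any Liouville domain $V'$.
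\end{proposition}

\begin{proof}
The first assertion follows from Theorem \ref{thm: main}. It implies the second, because $\BO(V',\id)$ bounds the Liouville domain $V'\times D^*T^2$; see \cite[Theorem A]{LMN} and \cite[Section 2]{AZ}.
\end{proof}

\begin{example}\label{ex: twist}
Let $\tau$ be the Dehn twist on $D^*S^4$. For even $k$, the open book $\OB(D^*S^4,\tau^k)$ has the same integral homology as the trivial one, and the homological obstruction of \cite{BGM} only excludes odd $k$. The smooth mapping class of $\tau$ has order $8$ \cite{KR}. So Theorem \ref{thm: main} also excludes symplectically aspherical fillings for $k\equiv2,4,6\pmod 8$.
\end{example}

\begin{remark}
Asphericity enters our argument only in Lemma \ref{lem: spheres} (\ref{item: two}). Without it, spheres may bubble off inside $W$, and the filling is no longer an $h$-cobordism. For this reason our method does not decide the first part of Question \ref{q: BGM} for arbitrary strong fillings.
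\end{remark}

\end{document}
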